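\documentclass[reprint,amsmath,amssymb,aps,prd]{revtex4-1}
\newtheorem{theorem}{Theorem}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}
\title{Necessary and sufficient conditions for the law of emergence in Lagrangian theories of gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The unified law of emergence describes the expansion of an FRW universe through the entropy of its apparent horizon, and it has been proposed for any theory of gravity. We determine when it holds, allowing both the action and the entropy to contain any finite number of derivatives. A general action obeys an exact expansion law with one extra term, and we prove that no local entropy removes this term unless it already vanishes. Thus a metric theory obeys the unified law, for any spatial curvature, if and only if its Friedmann equation gives the density as a function of the horizon radius alone. The entropy is then unique up to a constant. The same criterion holds with any finite number of additional fields, for flat universes that remain near a nonresonant de Sitter state. We also explain why $N_{sur}\neq 4S$. For covariant metric theories analytic in the curvature, the rule $N_{sur}=4S$ with the usual Komar energy forces Einstein's Friedmann equation. In the other covariant metric theories that obey the law, the rule is restored by counting an explicit vacuum energy in the bulk.
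\end{abstract}
\maketitle

\section{Introduction}

Horizons behave as thermodynamic systems. Bekenstein and Hawking assigned an entropy and a temperature to black holes \cite{Bek,Haw}, and Gibbons and Hawking did the same for de Sitter space \cite{GH}. Jacobson recovered Einstein's equations from the Clausius relation on local Rindler horizons \cite{Jac}. For the FRW universe, Cai and Kim obtained the Friedmann equations of Einstein and Lovelock gravity from the Clausius relation on the apparent horizon \cite{CaiKim}, and Akbar and Cai cast them as a unified first law \cite{AkbarCai}.

Padmanabhan proposed to read cosmic expansion as an emergence of space, driven by the mismatch between the degrees of freedom on the horizon and those in the bulk \cite{Pad}. Cai \cite{Cai} and Sheykhi \cite{Shey} carried this over to Lovelock gravity, choosing the surface degrees of freedom separately for each theory. Hassan Basari, Krishna and Mathew \cite{BKM} then derived from the first law a single equation in $n+1$ dimensions,
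\begin{equation}\label{law}
\frac{4}{n-1}\frac{dS}{dt}=H\left(N_{sur}-\epsilon N_{bulk}\right),
\end{equation}
and proposed it for any theory of gravity. Their $N_{sur}$ generally differs from the expected value $4S$. They closed by asking for the reason, and for a formalism that restores this value.

Their derivation takes the first law as given. Whether a given action has an entropy for which that law is true is a separate question, and a sufficient condition is known. If the Friedmann equation gives the density as a function of the horizon radius, an entropy follows by quadrature \cite{Wang}. This covers Lovelock gravity and the cosmological gravities of Moreno and Murcia \cite{MM}. More recently, Borissova and Magueijo established the unified first law for general quasi-topological gravities \cite{BM}.

In $f(R)$, scalar-tensor and Ho\v{r}ava-Lifshitz gravity, by contrast, the black hole entropy does not satisfy the Clausius relation \cite{EGJ,CaiCao,SheyHL}, and non-equilibrium versions of Eq.~(\ref{law}) have been developed \cite{BKMfR,BKMneq}. The failure of one entropy does not exclude another, however. Noether charge entropy is ambiguous on a dynamical horizon \cite{JKM}, and one may add terms containing $\dot H$, $\ddot H$ or derivatives of other fields.

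In this paper we show that the sufficient condition is also necessary, however many derivatives occur in the action and in the entropy. The main observation is that Eq.~(\ref{law}) forces a symmetry on the field equations. In a flat universe this symmetry adds a multiple of the horizon volume to the volume of a comoving cell, and it is strong enough to remove all derivatives of $H$ from the Friedmann equation. The same method answers the closing questions of Ref.~\cite{BKM}.

Section \ref{sec2} obtains an exact expansion law from a general action. Section \ref{sec3} determines when it reduces to Eq.~(\ref{law}) and treats particular theories. Section \ref{sec4} concerns the rule $N_{sur}=4S$. We compare with earlier work in Sec.~\ref{sec5} and conclude in Sec.~\ref{sec6}.

\section{General expansion law from the gravitational action}\label{sec2}

Take an expanding FRW universe with $n\ge2$ spatial dimensions, scale factor $a$, Hubble rate $H>0$ and $k=0,\pm1$. Put $\kappa=k/a^2$ and $X=H^2+\kappa$, and assume $X>0$. The apparent horizon has radius $r=X^{-1/2}$, area $A=n\Omega_nr^{n-1}$, areal volume $V=\Omega_nr^n$ and temperature $T=1/2\pi r$, where $\Omega_n$ is the volume of the unit $n$-ball. We define
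\begin{equation}
\cV=V/T=2\pi\Omega_n r^{n+1},\quad x=\ln a,\quad u=1/H .
\end{equation}
A prime denotes the total derivative $d/dx$, and a variable used as a subscript denotes a partial derivative. Matter is a minimally coupled perfect fluid, so that $\rho'=-n(\rho+p)$.

In this notation the degrees of freedom of Ref.~\cite{BKM} are
\begin{align}
N_{sur}&=\frac{8\cV}{n-1}\,\rho,\label{Nsur}\\
\epsilon N_{bulk}&=-\frac{4\cV}{n-1}\left[(n-2)\rho+np\right]
=\frac{4\cV}{n-1}(2\rho+\rho'),\label{Nbulk}
\end{align}
where $\epsilon=\pm1$ makes $N_{bulk}$ nonnegative. Equation (\ref{law}) is therefore equivalent to the Clausius relation
\begin{equation}\label{clausius}
dS=\delta Q/T=-\cV\,d\rho .
\end{equation}
The integral formula for $N_{sur}$ in Ref.~\cite{BKM} follows on inserting $\rho=-\int dS/\cV$ in Eq.~(\ref{Nsur}).

Equation (\ref{clausius}) can be integrated along any one history. It has content only if $S$ is a function of state. We call a quantity \emph{local} if it is a smooth function of $\kappa$, $H$, any additional homogeneous gravitational fields $\phi^A$, and finitely many of their time derivatives. We say that a theory obeys the law of emergence if a single local $S$ satisfies Eq.~(\ref{law}) whatever the fluid. No relation to black hole entropy is assumed.

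Let the gravitational action per unit comoving volume be $\int a^nL\,dt$, with $L$ local and $t$ the proper time. If $x$ is used as the time coordinate, the lapse is $dt/dx=u$ and the action is $\int e^{nx}\ell\,dx$ with $\ell=uL$. Its variation has the form
\begin{equation}\label{var}
\delta(e^{nx}\ell)=e^{nx}\left(\cF\,\delta u+\cE_A\,\delta\phi^A\right)+(e^{nx}\Theta)' ,
\end{equation}
and the field equations are
\begin{equation}\label{eom}
\rho=\cF,\qquad \cE_A=0 .
\end{equation}
The pressure equation follows from these and the continuity equation. For Einstein gravity $\ell=c(\kappa u-1/u)$ and $\cF=cX$, with $c=n(n-1)/16\pi G$.

Every function $u(x)$, together with a solution of $\cE_A=0$, solves the theory for some fluid. Since $\rho$ and $p$ are local by Eq.~(\ref{eom}), entropies that depend on them are included in our definition.

Let $h(r)$ be the density that supports flat de Sitter space of radius $r$. It is the value of $\cF$ at $\kappa=0$ and constant $u=r$, on a chosen branch of constant solutions $\phi^A$. Define $\Gamma(r)$ and a local entropy $S_*$ by
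\begin{equation}\label{Sstar}
d\Gamma=h\,d\cV,\qquad S_*=\Gamma-\cV\cF .
\end{equation}
Then $dS_*=-\cV\,d\rho+(h-\rho)\,d\cV$. Hence every solution satisfies
\begin{equation}\label{general}
\frac{4}{n-1}\left(\frac{dS_*}{dt}-\sigma\right)=H\left(N_{sur}-\epsilon N_{bulk}\right),
\end{equation}
where
\begin{equation}\label{sigma}
\sigma=\left[h(r)-\rho\right]\frac{d\cV}{dt},\qquad N_{sur}=\frac{8(\Gamma-S_*)}{n-1}.
\end{equation}
Both factors in $\sigma$ vanish on flat de Sitter space, so Eq.~(\ref{law}) always holds to first order around it. If $\rho=h(r)$, it holds exactly with $S=S_*$.

So far we have only rearranged the field equations. Equation (\ref{law}) would also hold, with a different entropy, if $\sigma$ were the time derivative of a local quantity. Without an action this can happen: the equation $\rho=h+\cV''$ has the entropy $S_*+\cV'^2/2$. We now show that an action principle excludes it.

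\section{Expansion law in different classes of gravity theories}\label{sec3}

\subsection{Metric theories of arbitrary order}\label{metric}

Suppose that there are no fields $\phi^A$, and that $L(\kappa,H,\dot H,\dots)$ is smooth wherever $X>0$ and $H\ge0$. The same is then true of $\cF$, which is the variation with respect to the lapse. This class contains all polynomials in the Riemann tensor and its covariant derivatives, as well as Ho\v{r}ava-Lifshitz gravity. We call the values of $x,u,u',\dots$ at one instant the \emph{jet} of a history.

We first need a form of Noether's theorem \cite{Olver}. Let $P$ be a function of the jet such that $e^{\alpha x}P$ is the Euler-Lagrange expression of an action for $u$, and write $\delta P=\cD\,\delta u$. Second variations are symmetric, so the operator $e^{\alpha x}\cD$ is formally self-adjoint. Thus $\cD^\dagger=e^{\alpha x}\cD e^{-\alpha x}$. For a function $g(x,u)$, consider the vector field
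\begin{equation}\label{xi}
\xi=e^{-\alpha x}\left(g_u\partial_x-g_x\partial_u\right).
\end{equation}
Its flow preserves $g$ and moves the graph of $u(x)$, with $\delta u=-e^{-\alpha x}g'$ at fixed $x$. At a point carried by the flow, $P$ changes at the rate
\begin{align}
-\cD(e^{-\alpha x}g')+e^{-\alpha x}g_uP'
&=-e^{-\alpha x}\left(\cD^\dagger g'-g_uP'\right)\nonumber\\
&=-e^{-\alpha x}\frac{\delta}{\delta u}\int Pg'\,dx .\label{noether}
\end{align}
So if $Pg'$ is a total derivative on an open set of jets, $P$ is constant along the flow of $\xi$ within that set.

Now fix $k$ and assume that Eq.~(\ref{clausius}) holds with a local $S$ for all histories with $\dot r>0$. Then $\cF\cV'=(S+\cV\cF)'$, and Eq.~(\ref{noether}) applies with $P=\cF$, $\alpha=n$ and $g=\cV$. The flow keeps $r$ fixed. To describe it, put $z=\ln(a/r)$, so that
\begin{equation}\label{zdef}
e^{2z}=\dot a^2+k,\qquad rH=(1-ke^{-2z})^{1/2}.
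\end{equation}
We have $\cV_u=2\pi\Omega_n(n+1)r^n(rH)^3$. After a constant rescaling of the flow parameter $\tau$, the flow is
\begin{equation}\label{flow}
\frac{dz}{d\tau}=\gamma(z)\equiv e^{-nz}(1-ke^{-2z})^{3/2},
\end{equation}
and we note that
\begin{equation}\label{dgamma}
\frac{d\ln\gamma}{dz}=-n+\frac{3k}{\dot a^2}.
\end{equation}
For $k=0$ the flow is $a^n\to a^n+n\tau r^n$ at fixed $H$, the symmetry described in the Introduction.

Take any jet with $\dot r>0$, and parametrize a history through it by $y=\ln r$. Let $z(\tau,y)$ be its image under the flow. Equation (\ref{flow}) implies that $b(y)=z_y/\gamma(z)$ is independent of $\tau$. Since $x=y+z$,
\begin{equation}\label{xy}
z_y=\gamma(z)\,b(y),\qquad x_y=1+\gamma(z)\,b(y).
\end{equation}
The image remains an expanding history with $\dot r>0$ as long as $x_y>0$. This is true at $\tau=0$. It stays true for all $\tau\ge0$ if $b\ge0$, and also if $\gamma$ decreases along the flow. By Eq.~(\ref{dgamma}), the latter happens whenever $n\dot a^2\ge3k$, and in particular whenever $k\le0$.

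In either case let $\tau\to\infty$. Then $z\to\infty$, and $\gamma$ tends to zero with all its derivatives. Repeated differentiation of Eq.~(\ref{xy}) shows that all $y$-derivatives of $z$ tend to zero. By Eq.~(\ref{zdef}), $\kappa\to0$ and $u\to e^y$, together with all $y$-derivatives. Hence
\begin{equation}
(\kappa,u,u',u'',\dots)\longrightarrow(0,r,r,r,\dots).
\end{equation}
The limit describes the flat coasting universe $a\propto t$ at the moment when its horizon radius is $r$. Since $\cF$ is continuous there and constant along the flow, its value on the original jet depends only on $r$.

It remains to treat $k=1$ with $n\dot a^2<3$. Here we let $\tau\to-\infty$. By Eq.~(\ref{dgamma}), $\gamma$ decreases in this direction, so $x_y$ stays positive for either sign of $b$. The variable $\eta=rH$ obeys
\begin{equation}
\eta_\tau=\eta^2(1-\eta^2)^{(n+2)/2},\qquad \eta_y=b\,\eta_\tau .
\end{equation}
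Thus $\eta$ and all its $y$-derivatives tend to zero. So do $x_y-1=b\,\eta^3(1-\eta^2)^{n/2}$ and its derivatives. Since $d/dt=(H/x_y)\,d/dy$, the limit has $H=\dot H=\dots=0$ and $\kappa=r^{-2}$. This is the Einstein static universe, and again $\cF$ depends only on $r$. For every $r$, the jets of this region with $b\ge0$ are covered by both arguments, so the two functions of $r$ agree.

By continuity the result extends to $\dot r=0$. A history with constant $r$ approaches flat de Sitter space as $a\to\infty$, so the function we have found is $h(r)$. Then $\sigma=0$ and $(S-S_*)'=0$. The jets with $\dot r>0$ form a connected set, so $S-S_*$ is a constant. If $L$ is analytic, the identity $\cF=h(r)$ continues from this open set to all expanding jets. Together with Eq.~(\ref{general}), this proves our first result.

\begin{theorem}\label{t1}
Fix $k$, and let a metric theory have a smooth Lagrangian of any finite order, as above. The law of emergence holds with some local entropy on all expanding histories with $\dot r>0$ if and only if the Friedmann equation on these histories is $\rho=h(r)$. In that case $S=-\int\cV\,dh$, uniquely up to a constant. If $L$ is analytic, $\rho=h(r)$ then holds on every expanding history.
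\end{theorem}

The proof uses no history with a shrinking horizon. That $S$ depends only on the horizon area is part of the conclusion.

\subsection{Theories with additional fields}\label{fields}

We now allow any finite number of fields $\phi^A$, again with derivatives of any finite order. We take $k=0$, so that $r=u$, and assume that $\ell$ is analytic near a de Sitter solution $(u_0,\phi_0)$.

We also assume that the equations $\cE_A=0$ can be solved for their highest derivatives. Precisely, near this solution they are equivalent to an analytic system
\begin{equation}\label{Z}
Z'=f(Z,u,u',\dots,u^{(d)}).
\end{equation}
Here $Z$ collects the dynamical fields $\phi^A-\phi_0^A$ and their lower derivatives, and any auxiliary fields are analytic functions of the arguments of $f$. Increasing $d$ if necessary, $\rho$ is such a function too.

The eigenvalues $\lambda$ of $M=\partial f/\partial Z$, evaluated at the de Sitter solution, are the exponents of the free modes $\delta\phi\propto a^\lambda$ at fixed $u=u_0$. We call the state \emph{nonresonant} if no exponent lies on the imaginary axis or is an integer multiple of $n$.

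This condition holds whenever all free modes decay. Indeed, on $e^{sx}$ the linearized equations $\cE_A=0$ act through a matrix satisfying $E_{AB}(s)=E_{BA}(-n-s)$, by self-adjointness. The exponents are the zeros of $\det E$, so they come in pairs $\lambda$, $-n-\lambda$. If all have negative real part, they lie in the strip $-n<\mathrm{Re}\,\lambda<0$.

Assume nonresonance, and let $C_b^d$ be the space of functions on the real line that are bounded and continuous together with $d$ derivatives. The operator $d/dx-M$ is invertible from $C^1_b$ to $C^0_b$. By the analytic implicit function theorem, each small $v=u-u_0$ in $C_b^d$ determines a unique small bounded solution $Z[v]$. We call these the \emph{nearby solutions}. On them the density has a convergent expansion in symmetric multilinear maps,
\begin{equation}\label{series}
\rho[v]=h(u_0)+\sum_{m\ge1}\frac{1}{m!}\rho_m(v,\dots,v).
\end{equation}

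If $v$ is periodic, then so is $Z[v]$, by uniqueness. Every local quantity returns to its initial value after one period, and the law of emergence requires
\begin{equation}\label{cycle}
\oint\frac{\delta Q}{T}=\oint\rho\,d\cV=0 .
\end{equation}
We shall use only this consequence, and only for the period $2\pi$. Replacing $\ell$ by $\ell-\int h\,du$ changes neither Eq.~(\ref{Z}) nor the integral (\ref{cycle}), and it replaces $\rho$ by $\rho-h(u)$. We may therefore assume $h=0$, and we must prove $\rho[v]=0$.

\emph{Response kernels.} We probe the system with sums of exponentials, as in Volterra theory \cite{Rugh}. Put $v=\sum_j\theta_je^{s_jx}$, where the $\theta_j$ are commuting parameters with $\theta_j^2=0$. For a nonempty set $J$ of indices, let $\theta_J=\prod_{j\in J}\theta_j$ and $s_J=\sum_{j\in J}s_j$. Insert $Z=\sum_J\theta_JZ_Je^{s_Jx}$ in Eq.~(\ref{Z}). This expresses $(s_J-M)Z_J$ as a polynomial in the $s_j$ and in the $Z_{J'}$ with $J'\subsetneq J$. For imaginary $s_j$ the recursion produces the bounded solution, and therefore
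\begin{equation}
\rho_m(e^{s_1x},\dots,e^{s_mx})=K_m(s_1,\dots,s_m)\,e^{(s_1+\dots+s_m)x}.
\end{equation}
The kernel $K_m$ is a symmetric rational function, regular wherever no $s_J$ is an exponent. Since $h=0$, we have $K_m(0,\dots,0)=0$.

\emph{Consequence of the action.} Take $m+1$ exponentials with $s_0+\dots+s_m=-n$ and otherwise generic. Solve the recursion for all proper subsets $J$, and set the remaining coefficient to zero. Then $\cE_A$ is proportional to $\theta_0\cdots\theta_m$.

Apply Eq.~(\ref{var}) with $\delta=\theta_j\,\partial/\partial\theta_j$, and take the coefficient of $\theta_0\cdots\theta_m$. The left side gives the corresponding coefficient of $e^{nx}\ell$, which does not depend on $j$. The term $\cE_A\delta\phi^A$ vanishes because $\theta_j^2=0$. The coefficient in $e^{nx}\Theta$ is constant in $x$, so its derivative vanishes. The term $e^{nx}\cF\delta u$ gives $K_m$ evaluated on all the $s_i$ except $s_j$. This value is thus the same for every $j$, that is,
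\begin{equation}\label{cross}
K_m(s_1,\dots,s_m)=K_m\Big(-n-\sum_{i=1}^m s_i,\,s_2,\dots,s_m\Big).
\end{equation}
This is the analogue of crossing symmetry for tree amplitudes, and the use of nilpotent parameters is borrowed from that setting \cite{RS}.

\emph{Consequence of the law.} Suppose that some kernel is not identically zero, and let $K_m$ be the first. For a real trigonometric polynomial $v$ of period $2\pi$, the term of order $m+1$ in Eq.~(\ref{cycle}) is proportional to $\cV_u(u_0)\oint v'\rho_m(v,\dots,v)\,dx$. It must vanish, and $\cV_u\neq0$. Polarization gives
\begin{equation}\label{polar}
\sum_{j=0}^m s_j\,K_m(s_0,\dots,\widehat{s_j},\dots,s_m)=0
\end{equation}
for all $s_j\in i\mathbb{Z}$ with $s_0+\dots+s_m=0$, where the hat marks an omitted argument. A polynomial that vanishes on a product of infinite sets is zero, so Eq.~(\ref{polar}) is an identity of rational functions of $s_1,\dots,s_m$.

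In each term with $j\ge1$, Eq.~(\ref{cross}) allows us to replace the argument $s_0$ by $s_j-n$. Hence
\begin{multline}\label{rec}
(s_1+\dots+s_m)\,K_m(s_1,\dots,s_m)\\
=\sum_{j=1}^m s_j\,K_m(s_1,\dots,s_j-n,\dots,s_m).
\end{multline}
Now set $s_j=n\nu_j$, with nonnegative integers $\nu_j$ that are not all zero. By nonresonance every kernel in Eq.~(\ref{rec}) is regular there, so the terms with $\nu_j=0$ drop out. The equation expresses $K_m(n\nu)$ as an average of its values at nonnegative integer points where $\sum_j\nu_j$ is smaller by one. By induction, $K_m(n\nu)=K_m(0)=0$ at all these points. The numerator of $K_m$ therefore vanishes identically, which is a contradiction.

All kernels are thus zero, and Eq.~(\ref{series}) gives $\rho[v]=0$ for every small trigonometric polynomial, of any period. For a general small $v$, we cut it off smoothly on growing intervals, extend it periodically and take Fej\'er means. This gives trigonometric polynomials $v_i$ with $\|v_i\|\le C\|v\|$ that converge to $v$, with $d$ derivatives, on compact sets.

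The $Z[v_i]$ are uniformly small in $C_b^1$. By the Arzel\`a-Ascoli theorem, a subsequence converges on compact sets to a small bounded solution of Eq.~(\ref{Z}). By uniqueness this solution is $Z[v]$, so $\rho[v]=0$. Restoring $h$, and using Eq.~(\ref{general}) for the converse, we obtain our second result.

\begin{theorem}\label{t2}
Consider an analytic theory with field equations (\ref{Z}) and a nonresonant flat de Sitter state. For sufficiently small neighborhoods of that state, the following are equivalent: (i) the law of emergence holds with some local entropy on all nearby solutions; (ii) $\oint\delta Q/T=0$ on all periodic nearby solutions; (iii) $\rho=h(r)$ on all nearby solutions.
\end{theorem}

On nearby solutions the extra fields are excited only by the expansion itself. This restriction cannot be dropped, as the following reduced model with two fields $\phi,\chi$ shows:
\begin{equation}\label{example}
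\ell=-\frac cu+\chi\phi'+\frac n2q+\frac12q^2B,\qquad B=\frac{u^{n+1}u'^2}{u-u'},
\end{equation}
where $q=\chi\phi$. Its field equations are $\phi'=-(n/2+qB)\phi$ and $\chi'=-(n/2-qB)\chi$. Both exponents equal $-n/2$, and $q'=-nq$. The Friedmann equation is
\begin{equation}
\rho=h+\tfrac12q^2\left[B_u-(B_{u'})'+nB_{u'}\right].
\end{equation}
Put $Y=u'B_{u'}-B=u^{n+2}u'^2/(u-u')^2$. One checks that $u'B_{u'}=(2-u'/u)Y$, which gives $(h-\rho)u^nu'=(q^2u^nY/2)'$. So $S=S_*-(n+1)\pi\Omega_nq^2u^nY$ satisfies Eq.~(\ref{law}) on every solution, although in general $\rho\ne h$ when $q\neq0$. Such solutions have $q\propto a^{-n}$ and are far from the de Sitter state in the past.

\subsection{Higher-curvature, scalar-tensor and Ho\v{r}ava-Lifshitz gravity}

For Lagrangians polynomial in the Riemann tensor, Moreno and Murcia \cite{MM} showed that the FRW equations are of second order if and only if $L$, evaluated on FRW, is at most linear in $\ddot a$. The Friedmann equation is then $\rho=h(r)$, and they constructed such a Lagrangian at every order in the curvature. By Theorem \ref{t1}, these are exactly the theories of that class which obey the law of emergence.

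For $L=f(R)$, the expression $\cF$ contains the term $4n^2Hf_{RR}\ddot H$. No local entropy satisfies the law unless $f_{RR}=0$.

Consider next the Lagrangian $\frac12F(\phi)R-\frac12(\nabla\phi)^2-U(\phi)$. For $k=0$,
\begin{equation}
\ell=\frac1u\left[\frac{\phi'^2}{2}-nF'-\frac{n(n-1)}{2}F\right]-uU .
\end{equation}
A de Sitter state has $U_\phi=F_\phi R/2$. Put $\mu^2=(U_{\phi\phi}-F_{\phi\phi}R/2)/H^2$ and suppose $\mu^2>0$, so that the free modes decay. For $v\propto e^{sx}$ the linearized equations are
\begin{align}
(s^2+ns+\mu^2)\,\delta\phi&=-nF_\phi H(s+n+1)\,v,\\
\delta\rho&=nF_\phi H^2(s-1)\,\delta\phi-n(n-1)FH^3v .
\end{align}
Up to a constant, $K_1(s)=n^2F_\phi^2H^3(\mu^2+n+1)/(s^2+ns+\mu^2)$. Over one period of $v=\varepsilon\cos\omega x$, the Clausius integral is $\pi\varepsilon^2\cV_u\,\mathrm{Im}K_1(i\omega)+O(\varepsilon^3)$. To this order,
\begin{equation}
\oint\frac{\delta Q}{T}=-\frac{2\pi^2n^3(n+1)VH^3F_\phi^2(\mu^2+n+1)\,\omega\,\varepsilon^2}{(\mu^2-\omega^2)^2+n^2\omega^2}.
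\end{equation}
This is nonzero whenever $F_\phi\neq0$ at the de Sitter state, and then no function of state satisfies the law.

In Ho\v{r}ava-Lifshitz gravity with $n=3$, the Friedmann equation has the form $\rho=c_0+c_1H^2+c_2\kappa+c_3\kappa^2$ with $c_3\ne0$ \cite{CCS}. This is not a function of $H^2+\kappa$. Sheykhi found that the black hole entropy does not reproduce it \cite{SheyHL}. Theorem \ref{t1} shows that no local entropy does so for $k\neq0$, and that for $k=0$ the entropy must be linear in $A$. The equation obtained in Ref.~\cite{BKM} from the logarithmic entropy is thus a consequence of that entropy, but it is not the Friedmann equation of this action.

\section{Surface degrees of freedom and the rule $N_{sur}=4S$}\label{sec4}

Consider now a generally covariant metric theory, and let $L_0(X)$ be its covariant Lagrangian evaluated on de Sitter space of curvature $X$. The de Sitter field equation is known to be
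\begin{equation}\label{hL}
h=L_0-\frac{2X}{n+1}\frac{dL_0}{dX},
\end{equation}
also in the presence of covariant derivatives of the curvature \cite{BCMV}. Since $\cV\propto X^{-(n+1)/2}$, Eq.~(\ref{Sstar}) is solved by $\Gamma=\cV L_0$. The quantity $\cV$ is the volume of the round $(n+1)$-sphere of radius $r$, so $\Gamma$ is minus the Euclidean gravitational action of that sphere.

If the theory obeys the law of emergence, Theorem \ref{t1} fixes the entropy up to a constant, which we set to zero:
\begin{equation}\label{wald}
S=\Gamma-\cV h=\frac{4\pi A}{n(n+1)}\frac{dL_0}{dX}.
\end{equation}
This is the Wald entropy \cite{Wald} of a de Sitter horizon of radius $r$. Equations (\ref{Nsur}), (\ref{hL}) and (\ref{wald}) then give
\begin{equation}\label{excess}
N_{sur}=4S-\frac{8\cV}{n-1}\,\rho_{vac},\qquad \rho_{vac}=X\frac{dL_0}{dX}-L_0 .
\end{equation}
This answers the first question of Ref.~\cite{BKM}. The two counts differ by the Legendre transform of $L_0$, and they agree identically only when $L_0\propto X$. For $L_0\propto X^j$ the ratio $N_{sur}/4S$ is $(n+1-2j)/[j(n-1)]$, in agreement with the Lovelock terms found there.

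By Eq.~(\ref{Nbulk}), the term subtracted in Eq.~(\ref{excess}) equals $\epsilon N_{bulk}$ for a density $\rho_{vac}$ and a pressure $-\rho_{vac}$. The law can therefore be written as
\begin{equation}\label{alt}
\frac{4}{n-1}\frac{dS}{dt}=H\left[4S-\epsilon N_{bulk}(\rho+\rho_{vac},\,p-\rho_{vac})\right].
\end{equation}
In Einstein gravity with a cosmological constant, $\rho_{vac}=\Lambda/8\pi G$, and this is the usual practice of counting $\Lambda$ in the bulk. In other theories $\rho_{vac}$ runs with the curvature. A Komar energy that depends on the theory also appears in the Noether charge treatment of Lovelock gravity by Chakraborty and Padmanabhan \cite{CP}.

One might hope to keep the Komar energy of matter and change the entropy instead. We show that this is impossible. Let the Lagrangian be analytic in the curvature and finitely many of its covariant derivatives, for all their values including zero. We do not assume $\rho=h(r)$. Suppose that, for some fixed $k$, Eq.~(\ref{law}) holds with Eq.~(\ref{Nbulk}), with $N_{sur}=4S$ and with some local $S$. It then reads $S'-(n-1)S=-\cV(\rho'+2\rho)$, or
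\begin{equation}\label{4S}
(a^{1-n}S)'=-gP',\quad P=a^2\cF,\quad g=2\pi\Omega_ne^{-(n+1)z}.
\end{equation}
Thus $Pg'$ is a total derivative, and Eq.~(\ref{noether}) applies with $\alpha=n-2$. The flow now keeps $z$ fixed, and with it $\dot a$. Its $x$-component is proportional to $a^{1-n}\gamma(z)$, so it acts as
\begin{equation}
a^{n-1}\longrightarrow \tilde a^{\,n-1}=a^{n-1}+\tau\gamma(z).
\end{equation}

Take a jet with $\ddot a<0$ and $n\dot a^2>3k$. By Eqs.~(\ref{zdef}) and (\ref{dgamma}), $\gamma$ increases along the history, so the image is an expanding history for all $\tau\ge0$. Put $\beta=\tau^{1/(n-1)}$. As $\tau\to\infty$, the ratio $\tilde a/\beta$ converges with all derivatives to $\gamma^{1/(n-1)}$, whose derivative along the history is positive. Since $\dot a$ is unchanged, proper time also scales with $\beta$. The image is therefore a convergent geometry with all lengths multiplied by $\beta$. Its curvature is $O(\beta^{-2})$, and the derivatives of its curvature are $O(\beta^{-3})$.

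The only conserved symmetric tensors containing at most two derivatives of the metric are combinations of the metric and the Einstein tensor. Expanding the field equations about flat space thus gives $\cF=c_0+cX+O(\beta^{-3})$, and so
\begin{equation}
P=c_0\tilde a^2+c\,e^{2z}+O(\beta^{-1}).
\end{equation}
But $P$ does not depend on $\tau$. Hence $c_0=0$ and $P=ce^{2z}$, which means $\cF=cX$ on the original jet. These jets form an open set, so analyticity extends the identity to all expanding histories. Conversely, if $\cF=cX$, then $S=4\pi cA/[n(n-1)]$ solves Eq.~(\ref{4S}).

\begin{theorem}\label{t3}
Let a covariant metric Lagrangian of any finite order be analytic in the curvature and its derivatives. Equation (\ref{law}), with $N_{sur}=4S$ and the Komar energy of matter, holds for some local entropy if and only if the Friedmann equation has Einstein's form $\rho=c(H^2+k/a^2)$.
\end{theorem}

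Here any cosmological constant must be counted as matter. Equation (\ref{alt}) and Theorem \ref{t3} answer the second question of Ref.~\cite{BKM}. A law of the form (\ref{law}) with $N_{sur}=4S$ exists for the covariant theories selected by Theorem \ref{t1}, but beyond Einstein's Friedmann equation it requires a modified bulk energy.

\section{Significance of the classification}\label{sec5}

Earlier positive results start from a suitable Friedmann equation or spherical reduction and construct the entropy \cite{Wang,BM,Liu}. Earlier negative results test a particular entropy in a particular theory \cite{CaiCao,SheyHL}. Theorems \ref{t1} and \ref{t2} cover all local entropies and all finite derivative orders at once. We are not aware of an earlier converse of this generality.

Nojiri, Odintsov, Paul and SenGupta \cite{NOPS} define a horizon entropy for an arbitrary theory by integrating the first law, and they note that the integral requires a specified scale factor. Our theorems decide when the integral of Eq.~(\ref{clausius}) is a function of state.

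Equilibrium descriptions of $f(R)$ and scalar-tensor gravity have also been obtained by moving geometric terms into the source \cite{BGT} or by changing the mass function \cite{GW}. They use a different heat flux and do not conflict with our results, in which $\delta Q$ is the flux of matter, as in Ref.~\cite{BKM}.

The form of the entropy production in non-equilibrium treatments depends on the entropy and flux chosen \cite{BKMfR,BKMneq}; see Ref.~\cite{PNM} for a recent discussion. Once the flux is that of matter, its presence is no longer a convention. Under the hypotheses of either theorem, if the term $\sigma$ in Eq.~(\ref{general}) is not identically zero, no other local entropy makes it so.

\section{Discussions}\label{sec6}

We have found necessary and sufficient conditions for a gravitational action to obey the unified law of emergence. A metric theory of any finite order obeys it precisely when its Friedmann equation is $\rho=h(r)$, for flat, open and closed universes alike. In a covariant theory, the entropy and the surface degrees of freedom are then both fixed by the de Sitter Lagrangian $L_0$. Their mismatch $N_{sur}-4S$ is the equipartition count of a vacuum energy, which can be moved to the bulk. Additional fields driven by the expansion do not enlarge the class of allowed Friedmann equations near a nonresonant de Sitter state.

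The results assume a local action and minimally coupled, conserved matter. Theorem \ref{t2} concerns flat universes and excludes exactly massless fields, which are resonant. We have made no claim about the sign of $\sigma$. The model (\ref{example}) shows that freely excited fields allow entropies that depend on $\dot H$. Classifying such models, and deciding whether any has a healthy covariant completion, remain open problems.

\begin{thebibliography}{99}
\bibitem{Bek} J. D. Bekenstein, Phys. Rev. D \textbf{7}, 2333 (1973).
\bibitem{Haw} S. W. Hawking, Commun. Math. Phys. \textbf{43}, 199 (1975).
\bibitem{GH} G. W. Gibbons and S. W. Hawking, Phys. Rev. D \textbf{15}, 2738 (1977).
\bibitem{Jac} T. Jacobson, Phys. Rev. Lett. \textbf{75}, 1260 (1995).
\bibitem{CaiKim} R.-G. Cai and S. P. Kim, JHEP \textbf{02}, 050 (2005).
\bibitem{AkbarCai} M. Akbar and R.-G. Cai, Phys. Rev. D \textbf{75}, 084003 (2007).
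\bibitem{Pad} T. Padmanabhan, arXiv:1206.4916.
\bibitem{Cai} R.-G. Cai, JHEP \textbf{11}, 016 (2012).
\bibitem{Shey} A. Sheykhi, arXiv:1304.3054.
\bibitem{BKM} Hassan Basari V. T., P. B. Krishna and T. K. Mathew, \emph{Unified formalism for the law of emergence from the first law of thermodynamics}, arXiv:2209.00304.
\bibitem{Wang} P. Wang, \emph{Horizon entropy in modified gravity}, arXiv:gr-qc/0507034.
\bibitem{MM} J. Moreno and \'A. J. Murcia, \emph{Cosmological higher-curvature gravities}, arXiv:2311.12104, Proposition 4, Theorem 1 and Eq.~(3.24).
\bibitem{BM} J. Borissova and J. Magueijo, \emph{Unified first law and thermodynamics of apparent horizons in quasi-topological gravity}, arXiv:2612.21160.
\bibitem{EGJ} C. Eling, R. Guedens and T. Jacobson, Phys. Rev. Lett. \textbf{96}, 121301 (2006).
\bibitem{CaiCao} R.-G. Cai and L.-M. Cao, Phys. Rev. D \textbf{75}, 064008 (2007).
\bibitem{SheyHL} A. Sheykhi, arXiv:1301.3776.
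\bibitem{BKMfR} Hassan Basari V. T., P. B. Krishna and T. K. Mathew, arXiv:2111.00726.
\bibitem{BKMneq} \emph{Unified formalism for the emergence of space in non-equilibrium description}, arXiv:2405.12644.
\bibitem{JKM} T. Jacobson, G. Kang and R. C. Myers, Phys. Rev. D \textbf{49}, 6587 (1994).
\bibitem{Olver} P. J. Olver, \emph{Applications of Lie Groups to Differential Equations}, 2nd ed. (Springer, 1993), Chap. 5.
\bibitem{Rugh} W. J. Rugh, \emph{Nonlinear System Theory: The Volterra/Wiener Approach} (Johns Hopkins University Press, 1981).
\bibitem{RS} A. A. Rosly and K. G. Selivanov, Phys. Lett. B \textbf{399}, 135 (1997).
\bibitem{CCS} Q.-J. Cao, Y.-X. Chen and K.-N. Shao, arXiv:1001.2597, Eqs.~(3.4) and (3.11).
\bibitem{BCMV} P. Bueno, P. A. Cano, V. S. Min and M. R. Visser, \emph{Aspects of general higher-order gravities}, arXiv:1610.08519.
\bibitem{Wald} R. M. Wald, Phys. Rev. D \textbf{48}, R3427 (1993).
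\bibitem{CP} S. Chakraborty and T. Padmanabhan, Phys. Rev. D \textbf{90}, 124017 (2014).
\bibitem{Liu} X. Liu, arXiv:2609.13720.
\bibitem{NOPS} S. Nojiri, S. D. Odintsov, T. Paul and S. SenGupta, arXiv:2307.05011.
\bibitem{BGT} K. Bamba, C.-Q. Geng and S. Tsujikawa, arXiv:0909.2159.
\bibitem{GW} Y. Gong and A. Wang, Phys. Rev. Lett. \textbf{99}, 211301 (2007).
\bibitem{PNM} V. A. Pai, V. S. Namboothiri and T. K. Mathew, arXiv:2604.04731.
\end{thebibliography}

\end{document}
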